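\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ut}{u^\theta}
\newcommand{\ot}{\omega^\theta}
\newcommand{\tu}{\widetilde u}
\newcommand{\bu}{\overline u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Axi-symmetric Navier-Stokes models with strong convection]
{On the global regularity of 3-D axi-symmetric Navier-Stokes models with any convection strength larger than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplying the convection terms of the 3-D axi-symmetric Navier-Stokes system, written in the variables $u^\theta/r$ and $\omega^\theta/r$, by a constant $\e$ gives the family of models of Hou, Jin and Liu. Hou, Liu and Wang proved global regularity for $\frac{20}{19}<\e<2$ and left open the gap between $\frac{20}{19}$ and the Navier-Stokes value $\e=1$. We close this gap: for every $\e>1$, all axi-symmetric $H^1$ data, with swirl of any size, generate global smooth solutions. When $\e<2$ and the modified circulation is initially bounded, we also bound $\omega^\theta/r$ in $L^2$ uniformly in time.
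\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the global regularity, for large data with swirl, of a one-parameter deformation of the axi-symmetric Navier-Stokes equations. The undeformed system is
\begin{equation}\label{NS}
\pa_tu+u\cdot\na u-\Delta u+\na p=0,\qquad \dive u=0,\qquad (t,x)\in\R^+\times\R^3 .
\end{equation}
Write $x=(x_h,z)$ and $r=|x_h|$, and let $(e_r,e_\theta,e_z)$ be the cylindrical frame. A vector field $u=u^re_r+\ut e_\theta+u^ze_z$ is axi-symmetric if its three components depend only on $(r,z)$. The component $\ut$ is its swirl.

Smooth axi-symmetric solutions of \eqref{NS} without swirl are global, by the work of Ladyzhenskaya \cite{La} and of Ukhovskii and Yudovich \cite{UY}. With swirl the question is open. Two a priori bounds are available, and they behave differently under the scaling
\begin{equation}\label{scale}
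u(t,x)\mapsto \mu u(\mu^2t,\mu x).
\end{equation}
The energy is supercritical, while the bound on $\|r\ut\|_{L^\infty}$ given by the maximum principle \cite{CL} is critical. Chen, Fang and Zhang \cite{CFZ} showed that $|r\ut|\le Cr^a$ with some $a>0$ implies regularity. Lei and Zhang \cite{LeiZ}, Wei \cite{W} and Palasek \cite{P} replaced $r^a$ by negative powers of $|\log r|$. These proofs use a cancellation in the equation for $\pa_z(\ut/r)$, which Hou and Li \cite{HLi} had found in a one-dimensional model.

Y. Liu and P. Zhang \cite{LiuZ} proved global well-posedness by another route, when $\|r\ut_0\|_{L^\infty}$ is small in terms of other norms of the data. They estimate $\ot/r$, where $\ot=\pa_zu^r-\pa_ru^z$, together with the weighted swirl $\ut/r^{1-\alpha}$, where $0<\alpha<1$. The weight creates a damping term with coefficient $\alpha(2-\alpha)/r^2$. This term replaces the Hardy inequality with weight $r^{-2}$, which is false in $\R^3$, and it absorbs the coupling terms once the maximum principle has been applied to them. We shall use this idea for a problem in which nothing is small.

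\smallbreak

In the variables of \cite{HLi},
\[
U=\frac{\ut}r,\qquad \eta=\frac{\ot}r,\qquad u^r=-r\pa_z\phi,\qquad u^z=2\phi+r\pa_r\phi,
\]
the axi-symmetric form of \eqref{NS} is the case $\e=1$ of
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\pa_tU+b\cdot\na U-\Bigl(\Delta+\frac2r\pa_r\Bigr)U=2U\pa_z\phi,\\
&\pa_t\eta+b\cdot\na\eta-\Bigl(\Delta+\frac2r\pa_r\Bigr)\eta=\pa_z(U^2),\\
&-\Bigl(\Delta+\frac2r\pa_r\Bigr)\phi=\eta,\qquad b=\e\,(u^re_r+u^ze_z).
\end{aligned}
\right.
\end{equation}
Hou, Jin and Liu \cite{HJL} introduced the parameter $\e$ to measure how far convection counteracts vortex stretching. The case $\e=0$ is the model of Hou and Lei \cite{HLei}. For weak convection and no viscosity, there is numerical evidence of blow-up \cite{HJL}; see \cite{HW,HQW} for rigorous results on the one-dimensional reduction.

Put $\tu=u^re_r+u^ze_z$ and $\bu=\ut e_\theta$. Since $\bu\cdot\na\bu=-r^{-1}(\ut)^2e_r$ and $\bu\cdot\na\tu=r^{-1}u^r\ut e_\theta$, the velocity form of \eqref{model} is
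\begin{equation}\label{vel}
\left\{
\begin{aligned}
&\pa_tu+\e\,\tu\cdot\na u+\bu\cdot\na\bu+(2-\e)\,\bu\cdot\na\tu-\Delta u+\na p=0,\\
&\dive u=0,\qquad u|_{t=0}=u_0 .
\end{aligned}
\right.
\end{equation}
Indeed, the $e_\theta$ components of this equation and of its curl, divided by $r$, are the first two equations of \eqref{model}. The system has the scaling \eqref{scale} for every $\e$, and it has a coercive energy for $\e<2$. Throughout the paper we write
\begin{equation}\label{defG}
\beta=\frac2\e,\qquad \Gamma=r^\beta U,\qquad w=\frac{b^r}r=-\e\,\pa_z\phi .
\end{equation}

For $\e>1$, the modified circulation $\Gamma$ obeys a maximum principle, and the resulting bound is subcritical. Hou, Liu and Wang \cite{HLW} combined this bound with the energy and proved global regularity for $H^4$ data when $\frac{20}{19}<\e<2$. They point out in \cite[Section 2]{HLW} that their technique does not reach the whole interval $1<\e<2$, since $\Gamma$ controls only the swirl. They also note that the cancellation used in \cite{CFZ,LeiZ,W} is lost when $\e\ne1$. To our knowledge, their range has not been enlarged since.

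Our first theorem settles this question.

\begin{thm}\label{thm1}
Let $\e>1$, and let $u_0\in H^1(\R^3)$ be axi-symmetric and divergence free. Then \eqref{vel} has a unique global axi-symmetric solution
\[
u\in C\bigl([0,\infty);H^1\bigr)\cap L^2_{\rm loc}\bigl([0,\infty);H^2\bigr).
\]
The functions $u$, $U$, $\eta$ and $\phi$ belong to $C^\infty((0,\infty);H^k(\R^3))$ for every $k$.
\end{thm}

\begin{rmk}
\begin{itemize}
\item The Navier-Stokes system is thus the endpoint of an interval of globally regular systems with the same dissipation and the same scaling. We prove nothing about regularity at $\e=1$, and our constants degenerate as $\e\downarrow1$.
\item The theorem also covers $\e\ge2$, where the energy is not coercive. It does not require $\Gamma_0\in L^\infty$, which the proof in \cite{HLW} uses.
\end{itemize}
\end{rmk}

\begin{thm}\label{thm2}
Let $1<\e<2$. Assume in addition that $u_0\in H^2$ and $\Gamma_0=r^{\frac2\e-1}\ut_0\in L^\infty$. Then
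\begin{equation}\label{unif}
\sup_{t>0}\|\eta(t)\|_{L^2}^2+\int_0^\infty\|\na\eta\|_{L^2}^2\,dt
\le C\Bigl(\|\na^2u_0\|_{L^2}^2+\|\Gamma_0\|_{L^\infty}^{\frac{2\e}{\e-1}}\|u_0\|_{L^2}^2\Bigr),
\end{equation}
where $C$ depends only on $\e$.
\end{thm}

\begin{rmk}
\begin{itemize}
\item The main obstacle in both theorems is the stretching term $(\beta-\alpha)wV$ in the equation for the weighted swirl $V=r^\alpha U$ of \cite{LiuZ}. We cancel its leading part by taking a fractional vertical derivative. Under the linear strain $b=\kappa(re_r-2ze_z)$, and without diffusion,
\[
V(t,r,z)=e^{-(\beta-\alpha)\kappa t}\,V_0\bigl(e^{-\kappa t}r,e^{2\kappa t}z\bigr).
\]
Hence $\||\pa_z|^sV\|_{L^2}$ is conserved, however large $\kappa$ is, provided that $\alpha=\beta-2s$. Proposition \ref{propcomm} is the corresponding statement for a general drift.
\item The cancellation of \cite{HLi,CFZ} is the case $\e=s=1$, $\alpha=0$. For $\e>1$, the choice $s=1$ gives $\alpha<0$, and the inverse-square term has the wrong sign. The damping requires $s<\frac1\e$. Control of the source $\pa_z(U^2)$ will require $s>\frac{4-\e}{3\e}$. These two conditions are compatible exactly when $\e>1$.
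\item Anisotropic fractional norms have been used for \eqref{NS} before, for instance in \cite{CZ}. We also borrow the device of treating the step of a finite difference as an additional variable, as in \cite{CTV}.
\end{itemize}
\end{rmk}

Lebesgue norms are taken over $\R^3$, with $dx=2\pi r\,dr\,dz$ for axi-symmetric functions, and $\|\cdot\|$ stands for $\|\cdot\|_{L^2}$. The constants $C$, and those implied by $\lesssim$, depend only on $\e$ and on the exponents involved, unless a further dependence is shown.

\section{Preliminaries}\label{sec2}

\subsection{Some standard results}

\begin{lem}[Hardy's inequality, see Chapter 2 of \cite{BCD}]\label{lemH}
If $0\le\sigma<1$ and $f\in H^\sigma(\R^2)$, then $\||x_h|^{-\sigma}f\|_{L^2(\R^2)}\le C_\sigma\|f\|_{\dot H^\sigma(\R^2)}$.
\end{lem}

Applying this for each $z$ to a function on $\R^3$, we get
\begin{equation}\label{hardy}
\bigl\|r^{-\sigma}|\pa_z|^af\bigr\|\lesssim\bigl\||\xi_h|^\sigma|\xi_3|^a\widehat f\,\bigr\|,\qquad 0\le\sigma<1,\quad a\ge0 .
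\end{equation}

For $h>0$ let $\tau_hf(x)=f(x+he_z)$ and $\delta_hf=\tau_hf-f$. For $0<s<1$ set
\[
\langle f,g\rangle_s=\int_0^\infty\!\!\int_{\R^3}\delta_hf\,\delta_hg\,dx\,\frac{dh}{h^{1+2s}},\qquad [f]_s^2=\langle f,f\rangle_s .
\]
Plancherel's theorem in $z$, at fixed $x_h$, gives
\begin{equation}\label{planch}
[m(r)f]_s=c_s\bigl\|m(r)|\pa_z|^sf\bigr\|
\end{equation}
for every weight $m(r)$, with a constant $c_s>0$.

\begin{lem}\label{lemloc}
Let $\e>1$, and let $u_0\in H^1$ be axi-symmetric and divergence free. Then \eqref{vel} has a unique maximal axi-symmetric solution
\[
u\in C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2).
\]
It belongs to $C^\infty((0,T^*);H^k)$ for all $k$, and to $C([0,T^*);H^2)$ if $u_0\in H^2$. If $T^*<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\uparrow T^*$. Moreover,
\begin{equation}\label{H1}
\frac d{dt}\|\na u\|^2+\|\Delta u\|^2\le C\min\bigl\{\|\na u\|^4,\|u\|_{L^4}^8\bigr\}\|\na u\|^2 .
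\end{equation}
\end{lem}

\begin{proof}
Let $S={\rm diag}(1,-1,1)$ and $(Ru)(x)=Su(Sx)$. For axi-symmetric $u$ we have $\tu=\frac12(u+Ru)$ and $\bu=\frac12(u-Ru)$. The involution $R$ preserves all the norms $\|\na^k\cdot\|_{L^p}$ and the divergence free condition. So the nonlinearity in \eqref{vel} satisfies the same product estimates as $u\cdot\na u$, and it preserves axial symmetry. The classical fixed point construction and parabolic regularity argument (\cite{FK}, \cite[Chapter 5]{BCD}) use only these estimates, and they give all the assertions except \eqref{H1}.

The $L^2$ norm of the nonlinearity is bounded by a constant times each of
\[
\|u\|_{L^6}\|\na u\|_{L^3}\lesssim\|\na u\|^{\frac32}\|\Delta u\|^{\frac12},\qquad
\|u\|_{L^4}\|\na u\|_{L^4}\lesssim\|u\|_{L^4}\|\na u\|^{\frac14}\|\Delta u\|^{\frac34}.
\]
Testing \eqref{vel} with $-\Delta u$ and using Young's inequality gives \eqref{H1}.
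\end{proof}

From now on $u$ is this solution. The fields $\tu$ and $\bu$ are orthogonal in $L^2$ and in $\dot H^1$, and $\|\na\tu\|=\|\ot\|$. Testing \eqref{vel} with each of them yields
\begin{equation}\label{en0}
\begin{aligned}
\frac12\frac d{dt}\|\tu\|^2+\|\na\tu\|^2&=\int\frac{u^r}r(\ut)^2dx,\\
\frac12\frac d{dt}\|\bu\|^2+\|\na\bu\|^2&=-(2-\e)\int\frac{u^r}r(\ut)^2dx .
\end{aligned}
\end{equation}

\begin{lem}\label{lemen}
Let $1<\e<2$. Then
\begin{equation}\label{en}
\|u(t)\|^2+2\int_0^t\|\na u\|^2dt'\le\frac{\|u_0\|^2}{2-\e}\qquad\text{for }t<T^*.
\end{equation}
Moreover, $\int_0^T\|u\|_{L^\infty}dt<\infty$ for every finite $T\le T^*$.
\end{lem}

\begin{proof}
Divide the second identity of \eqref{en0} by $2-\e\in(0,1)$ and add the first. This gives \eqref{en}.

For the last assertion we follow Foias, Guillop\'e and Temam \cite{FGT}. Let $y=1+\|\na u\|^2$. Dividing \eqref{H1} by $y^2$ and integrating, we find
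\[
\int_0^Ty^{-2}\|\Delta u\|^2dt\le1+C\int_0^T\|\na u\|^2dt<\infty .
\]
By Agmon's inequality, $\|u\|_{L^\infty}\lesssim\|\na u\|^{\frac12}\|\Delta u\|^{\frac12}\le(y^{-2}\|\Delta u\|^2)^{\frac14}y^{\frac34}$. The right side is integrable on $(0,T)$ by H\"older's inequality and \eqref{en}.
\end{proof}

\subsection{The estimates of $\phi$ in terms of $\eta$}

Let $Pf(x)=\int_0^1\tau f(\tau x_h,z)\,d\tau$. Since $\|f(\tau x_h,z)\|=\tau^{-1}\|f\|$, Minkowski's inequality gives $\|\na^kPf\|\le\|\na^kf\|$ for all $k\ge0$. If $f$ is axi-symmetric, then $F=Pf$ is the solution of $r^{-1}\pa_r(r^2F)=f$ that is bounded near the axis. Therefore
\[
\phi=Pu^z,\qquad U=P\bigl((\curl u)^z\bigr),\qquad \eta=-P(\Delta u^z).
\]
In particular $\phi,U,\eta\in C^\infty((0,T^*);H^k)$ for all $k$, and
\begin{equation}\label{low}
\|\na\phi\|\le\|\na u\|,\qquad \|U\|\le\|\na u\|,\qquad \|\eta\|\le\|\Delta u\| .
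\end{equation}
The estimates \eqref{ell} below are known \cite{HLL,W}; we include the short proof from \cite{W}.

\begin{lem}\label{lemell}
For $0<t<T^*$ we have
\begin{gather}
\|\na^2\phi\|\le\|\eta\|,\qquad \|\na^2\pa_z\phi\|\le\|\pa_z\eta\|,\qquad
\|w\|_{L^\infty}^2\lesssim\|\eta\|\,\|\na\eta\|,\label{ell}\\
\|\eta\|^2\le\|\na u\|\,\|\na\eta\|,\label{unc}\\
[r^{1-2s}\na\phi]_s^2\lesssim\|\na u\|^{3-3s}\|\na\eta\|^{3s-1}\qquad\text{for }\tfrac12<s<1 .\label{phis}
\end{gather}
\end{lem}

\begin{proof}
Since $\pa_r\phi=0$ on the axis, integration by parts gives
\[
\int\Delta\phi\,\frac{\pa_r\phi}r\,dx=\Bigl\|\frac{\pa_r\phi}r\Bigr\|^2+\pi\int_\R|\pa_z\phi|^2\big|_{r=0}\,dz\ge0 .
\]
Hence $\|\eta\|=\|\Delta\phi+\frac2r\pa_r\phi\|\ge\|\Delta\phi\|=\|\na^2\phi\|$. The same argument applies to $\pa_z\phi$, and Agmon's inequality for $w=-\e\pa_z\phi$ completes \eqref{ell}.

Another integration by parts gives $\|\eta\|^2=-\int r\eta\,\pa_r\eta\,dx\le\|\ot\|\,\|\na\eta\|$, which implies \eqref{unc}.

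Finally let $a=\frac{3s-1}2$, so that $0<a<s$. Then
\[
|\xi_h|^{2s-1}|\xi_3|^s|\xi|\le|\xi_3|^a|\xi|^{3s-a}=|\xi|^{1-a}\bigl(|\xi_3||\xi|^2\bigr)^a .
\]
By \eqref{planch}, by \eqref{hardy} with $\sigma=2s-1$, and by H\"older's inequality,
\[
[r^{1-2s}\na\phi]_s\lesssim\|\na\phi\|^{1-a}\|\na^2\pa_z\phi\|^a .
\]
Now \eqref{phis} follows from \eqref{low} and \eqref{ell}.
\end{proof}

Since $\dive b=0$ and $\int\frac2r\eta\,\pa_r\eta\,dx=-2\pi\int_\R\eta^2|_{r=0}\,dz\le0$, the second equation of \eqref{model} gives
\begin{equation}\label{etaen}
\frac12\frac d{dt}\|\eta\|^2+\|\na\eta\|^2\le-\int U^2\pa_z\eta\,dx .
\end{equation}

\subsection{The estimates of the weighted swirl}

To allow data for which $\Gamma_0$ is unbounded, we modify the weight at large $r$. For $\lambda\ge0$ let
\[
\zeta_\lambda(r)=(1+\lambda^2r^2)^{-\frac12},\qquad
\ell=\frac{\zeta_\lambda'}{\zeta_\lambda}=-\frac{\lambda^2r}{1+\lambda^2r^2},\qquad
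k_\lambda(t)=\lambda^2+\lambda\|u(t)\|_{L^\infty}.
\]
When $\lambda=0$ we have $\zeta_\lambda=1$ and $\ell=k_\lambda=0$.

By \eqref{defG}, the right side of the first equation of \eqref{model} equals $-\beta wU$. So for $0<\alpha<2$ the function $V=\zeta_\lambda r^\alpha U$ satisfies, in $\{r>0\}$,
\begin{equation}\label{eqV}
\pa_tV+b\cdot\na V+(\beta-\alpha)wV-\cL_\alpha V=-2\ell\,\pa_rV+(r\ell w+q_\alpha)V,
\end{equation}
where
\[
\cL_\alpha=\Delta+\frac{2(1-\alpha)}r\pa_r-\frac{\alpha(2-\alpha)}{r^2},\qquad
q_\alpha=\ell^2-\ell'-(3-2\alpha)\frac\ell r .
\]
The operator $\cL_\alpha$ is the one in \cite[Section 4]{LiuZ}. Both $|\ell'|$ and $|\ell|/r$ are at most $\lambda^2$. For $\e\le2$ we therefore have
\begin{equation}\label{coef}
|\ell|\le\lambda,\qquad |r\ell|\le1,\qquad |r\ell w+q_\alpha|\le5k_\lambda .
\end{equation}

Suppose that $0<\alpha\le1$ and $0<t<T^*$. Then
\begin{equation}\label{class}
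V\in L^\infty,\qquad \pa_z^jV,\ \ r^{-1}\pa_z^jV,\ \ \na\pa_z^jV\in L^2\quad(j=0,1),
\end{equation}
and $V$, $\pa_zV$ are $C^1$ in time with values in $L^2$. On $\{r\le1\}$ this follows from the regularity of $U$ and from \eqref{hardy} with $\sigma=1-\alpha$. On $\{r\ge1\}$ it follows from $V=\zeta_\lambda r^{\alpha-1}\ut$. By \eqref{eqV}, also $\cL_\alpha V\in L^2$. For $f=V$ or $f=\delta_hV$, we then have
\begin{equation}\label{diss}
-\int f\,\cL_\alpha f\,dx=\|\na f\|^2+\alpha(2-\alpha)\Bigl\|\frac fr\Bigr\|^2 .
\end{equation}
To see this, integrate by parts between two cylinders. The boundary term at radius $r$ is at most $C\int_\R(r|f\pa_rf|+f^2)\,dz$. By \eqref{class}, this quantity is integrable with respect to $dr/r$, so it tends to zero along suitable sequences $r\to0$ and $r\to\infty$.

In the same way, testing \eqref{eqV} with $V^3$ for $\lambda=0$ gives
\begin{equation}\label{L4}
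\frac14\frac d{dt}\|r^\alpha U\|_{L^4}^4+\alpha\int\frac{(r^\alpha U)^4}{r^2}\,dx
\le|\beta-\alpha|\,\|w\|_{L^\infty}\|r^\alpha U\|_{L^4}^4,\qquad0<\alpha\le1 .
\end{equation}

\begin{lem}\label{lemmax}
Let $1<\e<2$, $\lambda>0$ and $0<t_0\le t<T^*$. Then
\begin{equation}\label{max}
\|\zeta_\lambda\Gamma(t)\|_{L^\infty}\le\|\zeta_\lambda\Gamma(t_0)\|_{L^\infty}\exp\Bigl(5\int_{t_0}^tk_\lambda\,dt'\Bigr)<\infty .
\end{equation}
If $u_0\in H^2$ and $\Gamma_0\in L^\infty$, then $\|\Gamma(t)\|_{L^\infty}\le\|\Gamma_0\|_{L^\infty}$.
\end{lem}

\begin{proof}
We have $\zeta_\lambda\Gamma=\zeta_\lambda r^{\beta-1}\ut$, where $\zeta_\lambda r^{\beta-1}$ is bounded, and $u\in C([t_0,t];H^2)$. Thus $\zeta_\lambda\Gamma$ is continuous, vanishes on the axis, and tends to zero as $|x|\to\infty$, uniformly on $[t_0,t]$.

By \eqref{eqV} with $\alpha=\beta$ and by \eqref{coef}, the function $\zeta_\lambda\Gamma\exp(-5\int_{t_0}^{\,\cdot}k_\lambda)$ solves in $\{r>0\}$ an equation $\pa_tg=\Delta g+B\cdot\na g+cg$ with $c\le-\beta(2-\beta)r^{-2}<0$. It cannot attain a positive maximum or a negative minimum after time $t_0$. This proves \eqref{max}.

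If $u_0\in H^2$, we may take $t_0=0$. Letting $\lambda\to0$ gives the last assertion.
\end{proof}

\begin{lem}\label{lemcont}
Let $\e>1$ and $0<t_0<T^*<\infty$. Then $\eta$ does not belong to $L^2((t_0,T^*);H^1)$.
\end{lem}

\begin{proof}
Suppose that it does. By \eqref{ell}, $\|w\|_{L^\infty}$ is integrable on $(t_0,T^*)$. Gronwall's lemma, applied to \eqref{en0} and to \eqref{L4} with $\alpha=1$, shows that $\|u\|$ and $\|\ut\|_{L^4}$ are bounded on this interval and that $(\ut)^2/r\in L^2((t_0,T^*);L^2)$. The function $\ot=r\eta$ solves
\[
\pa_t\ot+b\cdot\na\ot-\Bigl(\Delta-\frac1{r^2}\Bigr)\ot=w\ot+\pa_z\frac{(\ut)^2}r .
\]
Hence
\[
\frac d{dt}\|\ot\|^2\le2\|w\|_{L^\infty}\|\ot\|^2+\Bigl\|\frac{(\ut)^2}r\Bigr\|^2 .
\]
So $\tu$ is bounded in $H^1$, and $u$ is bounded in $L^4$. By \eqref{H1}, $u$ is bounded in $H^1$ up to $T^*$. This contradicts Lemma \ref{lemloc}.
\end{proof}

\section{A commutator estimate in the vertical variable}\label{sec3}

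In this section we estimate the transport and stretching terms of \eqref{eqV} together, in the case $\beta-\alpha=2s$. Time is fixed. In the bound below, one factor of $V$ appears only through the constant $M$, which the maximum principle controls, and the drift appears only through differences of $\na\phi$.

\begin{prop}\label{propcomm}
Let $\frac12<s<1$. Let $V$ be axi-symmetric, smooth in $\{r>0\}$, and satisfy \eqref{class} and $|r^{2s}V|\le M$. Then
\begin{equation}\label{comm}
\bigl|\langle b\cdot\na V+2swV,\,V\rangle_s\bigr|\le CM\bigl([\na V]_s+[V/r]_s\bigr)\,[r^{1-2s}\na\phi]_s .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\e\phi$, so that
\[
b^r=-r\pa_z\psi,\qquad b^z=2\psi+r\pa_r\psi,\qquad w=-\pa_z\psi .
\]
We regard
\[
f=\delta_hV,\qquad \chi=\delta_h\psi,\qquad g=r^{2s}\tau_hV
\]
as functions of $(r,z,h)$. They satisfy
\[
|g|\le M,\qquad |f|\le2Mr^{-2s},\qquad \pa_hf=\pa_z\tau_hV,\qquad r^{1-2s}\pa_rg=(r\pa_r+2s)\tau_hV .
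\]
The product rule for differences gives
\begin{align*}
\delta_h(b\cdot\na V+2swV)
&=b\cdot\na f+2swf+(2\chi+r\pa_r\chi)\,\pa_z\tau_hV-\pa_z\chi\,(r\pa_r+2s)\tau_hV\\
&=b\cdot\na f+\bigl(2\chi\,\pa_hf-2s\,\pa_z\psi\,f\bigr)+r^{1-2s}\bigl(\pa_r\chi\,\pa_zg-\pa_z\chi\,\pa_rg\bigr).
\end{align*}
We multiply by $fh^{-1-2s}$ and integrate in $x$ and $h$. The functions $\psi$, $\pa_z\psi$, $r\na\psi$ and their $z$ derivatives are bounded, because $\psi$ and $b$ lie in every $H^k$. Together with \eqref{class}, this shows that each term on the right, multiplied by $f$, has $L^1(dx)$ norm $O(\min\{h^2,1\})$. So all the integrals converge absolutely.

The term $b\cdot\na f$ contributes zero, since $\dive b=0$. Call the other two contributions $I_1$ and $I_2$.

\smallbreak
\noindent$\bullet$ \underline{The estimate of $I_1$}

We write $2f\pa_hf=\pa_h(f^2)$ and integrate by parts in $h$ at a fixed point off the axis. The boundary term $\chi f^2h^{-1-2s}$ is $O(h^{2-2s})$ as $h\to0$ and $O(h^{-1-2s})$ as $h\to\infty$. Since $\pa_h\chi=\tau_h\pa_z\psi$, we obtain
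\[
I_1=\int_0^\infty\!\!\int Ef^2\,dx\,\frac{dh}{h^{1+2s}},\qquad
E=(1+2s)\frac\chi h-\tau_h\pa_z\psi-2s\,\pa_z\psi .
\]
The three coefficients in $E$ add up to zero, and $\chi/h=\int_0^1\tau_{\nu h}\pa_z\psi\,d\nu$. Therefore
\[
E=(1+2s)\int_0^1\delta_{\nu h}\pa_z\psi\,d\nu-\delta_h\pa_z\psi .
\]
By Minkowski's inequality and the change of variable $h\mapsto\nu h$,
\[
\Bigl(\int_0^\infty\|r^{1-2s}E\|^2\frac{dh}{h^{1+2s}}\Bigr)^{\frac12}
\le\Bigl((1+2s)\int_0^1\nu^s\,d\nu+1\Bigr)[r^{1-2s}\pa_z\psi]_s\le3\,[r^{1-2s}\pa_z\psi]_s .
\]
Since $f^2\le2Mr^{1-2s}|f|/r$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{I1}
|I_1|\le6M\,[V/r]_s\,[r^{1-2s}\pa_z\psi]_s .
\end{equation}

\smallbreak
\noindent$\bullet$ \underline{The estimate of $I_2$}

Fix $h$ and put $F=r^{2-2s}f$. The $x$ integral in $I_2$ contains a Jacobian in the variables $(r,z)$, so we can move the derivatives off $g$:
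\[
2\pi\iint F\bigl(\pa_r\chi\,\pa_zg-\pa_z\chi\,\pa_rg\bigr)\,dr\,dz
=-2\pi\iint g\bigl(\pa_r\chi\,\pa_zF-\pa_z\chi\,\pa_rF\bigr)\,dr\,dz .
\]
The boundary term at radius $r$ is at most $2\pi Mr^{2-2s}\int_\R|f\,\pa_z\chi|\,dz$. The integral of this quantity with respect to $dr/r$ is at most $M\|f/r\|\,\|r^{1-2s}\pa_z\chi\|$, which is finite by \eqref{class} and \eqref{hardy}. So the boundary term tends to zero along suitable sequences $r\to0$ and $r\to\infty$, and the identity is justified.

As $|g|\le M$ and $|\na F|\le r^{2-2s}(|\na f|+|f|/r)$, we get
\begin{equation}\label{I2}
\begin{aligned}
|I_2|&\le M\int_0^\infty\!\!\int r^{1-2s}|\delta_h\na\psi|\Bigl(|\na f|+\frac{|f|}r\Bigr)dx\,\frac{dh}{h^{1+2s}}\\
&\le M\bigl([\na V]_s+[V/r]_s\bigr)[r^{1-2s}\na\psi]_s .
\end{aligned}
\end{equation}
The sum of \eqref{I1} and \eqref{I2} gives \eqref{comm}.
\end{proof}

\section{Global {\it a priori} estimates for $1<\e<2$}\label{sec4}

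In this section $1<\e<2$. We fix $s$, depending only on $\e$, with
\begin{equation}\label{defs}
\max\Bigl\{\frac12,\ \frac{4-\e}{3\e}\Bigr\}<s<\frac1\e .
\end{equation}
Such an $s$ exists because $1<\e<2$. Set
\begin{equation}\label{exps}
\alpha=\beta-2s,\qquad \sigma=2\alpha+2s-1,\qquad \rho=\sigma+1-s=2\beta-3s .
\end{equation}
The bounds $\frac12<s<\frac1\e<1$ give $0<\alpha<1$ and $0<\sigma<\rho$. The bound $s>\frac{4-\e}{3\e}=\frac{2\beta-1}3$ gives $\rho<1$. Thus
\begin{equation}\label{range}
0<\alpha<1,\qquad 0<\sigma<\rho<1 .
\end{equation}
For $\lambda\in\{0,1\}$ we write
\[
V=\zeta_\lambda r^\alpha U,\qquad \cD=[\na V]_s^2+[V/r]_s^2 .
\]
Note that $r^{2s}V=\zeta_\lambda\Gamma$.

\begin{prop}\label{propmain}
Let $\lambda\in\{0,1\}$ and $0<t_0<T\le T^*$. Assume that $|\zeta_\lambda\Gamma|\le M$ on $[t_0,T)\times\R^3$. Then, for $t_0\le t<T$,
\begin{multline}\label{main}
\|\eta(t)\|^2+[V(t)]_s^2+\int_{t_0}^t\|\na\eta\|^2dt'\\
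\le\Bigl(\|\eta(t_0)\|^2+[V(t_0)]_s^2+C_M\|u_0\|^2\Bigr)\exp\Bigl(C\int_{t_0}^tk_\lambda\,dt'\Bigr),
\end{multline}
where $C_M$ depends only on $\e$ and $M$.
\end{prop}

The proposition follows from two differential inequalities, one for each unknown.

\begin{lem}\label{lemV}
In the setting of Proposition \ref{propmain}, we have on $[t_0,T)$
\begin{equation}\label{ineqV}
\frac d{dt}[V]_s^2+\alpha\cD\le CM^2\|\na u\|^{3-3s}\|\na\eta\|^{3s-1}+Ck_\lambda[V]_s^2 .
\end{equation}
\end{lem}

\begin{lem}\label{lemeta}
In the setting of Proposition \ref{propmain}, we have on $[t_0,T)$
\begin{equation}\label{ineqeta}
\frac d{dt}\|\eta\|^2+2\|\na\eta\|^2\le\alpha\cD+CM^2\|\na u\|^{1-\rho}\|\na\eta\|^{1+\rho}+2\lambda M\|\na u\|\,\|\na\eta\| .
\end{equation}
\end{lem}

We first deduce the proposition, and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition \ref{propmain}]
Add \eqref{ineqV} and \eqref{ineqeta}. The terms $\alpha\cD$ cancel. Apart from $Ck_\lambda[V]_s^2$, each remaining term on the right has the form $C_M\|\na u\|^{2-m}\|\na\eta\|^m$ with $m\in\{3s-1,\,1+\rho,\,1\}$. By \eqref{defs} and \eqref{range}, all three exponents lie in $(0,2)$. Young's inequality therefore gives, for any size of $M$,
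\[
\frac d{dt}\bigl(\|\eta\|^2+[V]_s^2\bigr)+\|\na\eta\|^2\le C_M\|\na u\|^2+Ck_\lambda[V]_s^2 .
\]
Gronwall's lemma and \eqref{en} yield \eqref{main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemV}]
Apply $\delta_h$ to \eqref{eqV}, multiply by $h^{-1-2s}\delta_hV$, and integrate in $x$ and $h$. The operator $\cL_\alpha$ commutes with $\delta_h$. We use \eqref{diss}, the inequality $\alpha\le\alpha(2-\alpha)\le1$, and the relation $\beta-\alpha=2s$. This gives
\begin{multline}\label{V1}
\frac12\frac d{dt}[V]_s^2+\alpha\cD\\
\le-\langle b\cdot\na V+2swV,V\rangle_s-2\langle\ell\,\pa_rV,V\rangle_s+\langle(r\ell w+q_\alpha)V,V\rangle_s .
\end{multline}
By Proposition \ref{propcomm}, the first term on the right is at most $CM\cD^{\frac12}[r^{1-2s}\na\phi]_s$. By \eqref{coef}, the second is at most $2\lambda\cD^{\frac12}[V]_s$. For the third, we have
\[
\delta_h\bigl((r\ell w+q_\alpha)V\bigr)=(r\ell w+q_\alpha)\,\delta_hV+r\ell\,\delta_hw\,\tau_hV .
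\]
Using \eqref{coef} and $|\tau_hV|\le Mr^{-2s}$, we find
\[
\bigl|\langle(r\ell w+q_\alpha)V,V\rangle_s\bigr|\le5k_\lambda[V]_s^2+\e M\,[V/r]_s\,[r^{1-2s}\pa_z\phi]_s .
\]
By Young's inequality, the right side of \eqref{V1} is thus at most
\[
\frac\alpha2\cD+CM^2[r^{1-2s}\na\phi]_s^2+Ck_\lambda[V]_s^2 .
\]
Together with \eqref{phis}, this proves \eqref{ineqV}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemeta}]
Since $\zeta_\lambda^2(1+\lambda^2r^2)=1$, the source in \eqref{etaen} splits as
\[
U^2=F_1+F_2,\qquad F_1=\zeta_\lambda^2U^2=r^{-2\alpha}V^2,\qquad
F_2=\lambda^2r^{2-\beta}\zeta_\lambda\,(\zeta_\lambda\Gamma)\,U .
\]
We have $r^{2-\beta}\zeta_1\le1$, because $0<2-\beta<1$. So \eqref{low} gives
\begin{equation}\label{F2}
\Bigl|\int F_2\,\pa_z\eta\,dx\Bigr|\le\lambda M\|\na u\|\,\|\na\eta\| .
\end{equation}

For $F_1$, the bound $|V|\le Mr^{-2s}$ and the definition of $\sigma$ give
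\[
r^\sigma|\delta_hF_1|=r^{\sigma-2\alpha}|\tau_hV+V|\,|\delta_hV|\le2M\frac{|\delta_hV|}r .
\]
Hence $[r^\sigma F_1]_s\le2M[V/r]_s\le2M\cD^{\frac12}$. Plancherel's theorem in $z$, the Cauchy-Schwarz inequality and \eqref{planch} now yield
\[
\Bigl|\int F_1\,\pa_z\eta\,dx\Bigr|\le\bigl\|r^\sigma|\pa_z|^sF_1\bigr\|\,\bigl\|r^{-\sigma}|\pa_z|^{1-s}\eta\bigr\|
\lesssim M\cD^{\frac12}\bigl\|r^{-\sigma}|\pa_z|^{1-s}\eta\bigr\| .
\]
By \eqref{range}, we may apply \eqref{hardy} to the last factor and then interpolate. Using also \eqref{unc}, we get
\[
\bigl\|r^{-\sigma}|\pa_z|^{1-s}\eta\bigr\|\lesssim\|\eta\|_{\dot H^\rho}\lesssim\|\eta\|^{1-\rho}\|\na\eta\|^\rho
\le\|\na u\|^{\frac{1-\rho}2}\|\na\eta\|^{\frac{1+\rho}2}.
\]
Therefore
\begin{equation}\label{F1}
\Bigl|\int F_1\,\pa_z\eta\,dx\Bigr|\le\frac\alpha2\cD+CM^2\|\na u\|^{1-\rho}\|\na\eta\|^{1+\rho}.
\end{equation}
Inserting \eqref{F2} and \eqref{F1} into \eqref{etaen} proves \eqref{ineqeta}.
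\end{proof}

\section{Global well-posedness for every $\e>1$}\label{sec5}

For $\e\ge2$ the energy bound \eqref{en} is not available. In this range the weighted estimate \eqref{L4} suffices, and no vertical derivative is needed.

\begin{lem}\label{lemlarge}
Let $\e\ge2$ and $0<t_0<T\le T^*$, with $T$ finite. Then $\eta\in L^2((t_0,T);H^1)$.
\end{lem}

\begin{proof}
Here $0<\beta\le1$. Taking $\alpha=\beta$ in \eqref{L4} shows that $\|\Gamma(t)\|_{L^4}\le A$ for $t\ge t_0$, where $A=\|\Gamma(t_0)\|_{L^4}<\infty$.

Now take $\alpha=\min\{\beta,\frac12\}$, and put $Y=r^\alpha U$ and $D=\int r^{-2}Y^4dx$. For $r\le1$ we have $rY^2\le\Gamma^2$ and $U^4\le r^{-2}Y^4$. For $r\ge1$ we have $|U|\le|Y|\le|\Gamma|$. Hence
\[
\|Y\|_{L^4}^4\le A^2D^{\frac12}+A^4,\qquad \|U\|_{L^4}^4\le D+A^4 .
\]
With these bounds and Young's inequality, \eqref{L4} and \eqref{etaen} give
\[
\frac d{dt}\|Y\|_{L^4}^4+2\alpha D\le C_A\bigl(1+\|w\|_{L^\infty}^2\bigr),\qquad
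\frac d{dt}\|\eta\|^2+\|\na\eta\|^2\le D+A^4 .
\]
Divide the first inequality by $2\alpha$ and add the second. By \eqref{ell}, $\|w\|_{L^\infty}^2\lesssim\|\eta\|\,\|\na\eta\|$, so
\[
\frac d{dt}\Bigl(\|\eta\|^2+\frac1{2\alpha}\|Y\|_{L^4}^4\Bigr)+\frac12\|\na\eta\|^2\le C_A\bigl(1+\|\eta\|^2\bigr).
\]
Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the results of Section \ref{sec2}, it remains to show that $T^*=\infty$. Suppose that $T^*<\infty$, and let $t_0=T^*/2$.

If $\e\ge2$, Lemma \ref{lemlarge} gives $\eta\in L^2((t_0,T^*);H^1)$.

If $1<\e<2$, take $\lambda=1$. By Lemma \ref{lemen}, $k_1$ is integrable on $(0,T^*)$. By \eqref{max}, $\zeta_1\Gamma$ is then bounded on $[t_0,T^*)\times\R^3$. The quantities $\|\eta(t_0)\|$ and $[V(t_0)]_s$ are finite by \eqref{low} and \eqref{class}. So Proposition \ref{propmain}, with $T=T^*$, again gives $\eta\in L^2((t_0,T^*);H^1)$.

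In both cases this contradicts Lemma \ref{lemcont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume first that $\|\Gamma_0\|_{L^\infty}\le1$. By Lemma \ref{lemmax}, Proposition \ref{propmain} applies with $\lambda=0$, $M=1$ and $T=\infty$. The exponential factor in \eqref{main} is then equal to $1$.

We have $|\delta_hV|=r^{\alpha-1}|\delta_h\bu|$, with $0<1-\alpha<1$ and $1-\alpha+s<2$. So \eqref{planch} and \eqref{hardy}, applied to the Cartesian components of $\bu$, give $[V]_s\lesssim\|u\|_{H^2}$. Also $\|\eta\|\lesssim\|u\|_{H^2}$ by \eqref{low}. Since $u\in C([0,\infty);H^2)$, we may let $t_0\to0$ in \eqref{main}, and we obtain
\begin{equation}\label{norm1}
\sup_{t>0}\|\eta(t)\|^2+\int_0^\infty\|\na\eta\|^2dt\le C\bigl(\|\na^2u_0\|^2+\|u_0\|^2\bigr).
\end{equation}

For general data we rescale by \eqref{scale}. This multiplies the left side of \eqref{norm1} and $\|\na^2u_0\|^2$ by $\mu^3$. It multiplies $\|u_0\|^2$ by $\mu^{-1}$, and $\|\Gamma_0\|_{L^\infty}$ by $\mu^{2-\beta}$. Hence, whenever $\mu^{2-\beta}\|\Gamma_0\|_{L^\infty}\le1$,
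\[
\sup_{t>0}\|\eta(t)\|^2+\int_0^\infty\|\na\eta\|^2dt\le C\bigl(\|\na^2u_0\|^2+\mu^{-4}\|u_0\|^2\bigr).
\]
Since $\frac4{2-\beta}=\frac{2\e}{\e-1}$, taking the infimum over such $\mu$ gives \eqref{unif}.
\end{proof}

\end{document}
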